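\documentclass[12pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\ad}{ad}
\newcommand{\F}{\mathbb{F}}
\newcommand{\tu}[1]{\mathbf{#1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{crl}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{qst}[thm]{Question}
\numberwithin{equation}{section}

\title{Finite groups with many tuples generating\\ subgroups of small exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a probabilistic form of the restricted Burnside theorem. Let $k>1$ and $d=4\lceil\log_2k\rceil+3$. If $d$ random elements of a finite group generate a subgroup of exponent dividing $k$ with probability at least $\epsilon>0$, then the exponent of the whole group is bounded in terms of $k$ and $\epsilon$. Nothing is assumed about the structure of the group or its number of generators. We also show that a single random element gives no such control, however close the probability is to $1$. There are groups of arbitrarily large exponent in which almost all elements have order $8$, and non-soluble groups in which almost all elements have order $32$. The latter answer two questions of McCulloch and Lee.
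\end{abstract}

\tableofcontents

\section{Introduction}

Let $\rho_k(G)$ be the proportion of solutions of $x^k=1$ in a finite group $G$. This paper is about the following problem.

\begin{qst}\label{question}
Finite groups of exponent $k$ are controlled by the theorems of Hall and Higman \cite{HH} and of Zelmanov \cite{Z1,Z2}. How much of this control remains when the exponent condition only holds with probability at least $\epsilon$?
\end{qst}

For $k=2$ there is a complete answer: by Mann \cite{Mann}, a group with $\rho_2(G)\geq\epsilon$ has a normal subgroup of bounded index whose derived subgroup has bounded order. Mann and Mart\'inez \cite{MM} showed that an $r$-generator group has exponent dividing $k$ once $\rho_k(G)$ exceeds a constant smaller than $1$, but this constant depends on $r$. For small $\epsilon$ and general $k$, Larsen and Shalev \cite{LS} bounded the orders of the nonabelian composition factors, and Bors \cite{Bors} bounded their multiplicities when $k$ is odd; see also \cite{BS}. Deaconescu \cite[21.43]{notebook} conjectured that a group is soluble if at least half of its elements have the same order. McCulloch and Lee \cite{ML} disproved this, and decided for which prime powers $k$ it is true.

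A profinite relative of Question \ref{question} is the problem of Hewitt and Ross, whether a periodic compact group has finite exponent. After work of Wilson \cite{Wilson} and Zelmanov \cite{Z3}, it was answered affirmatively in the recent preprint \cite{FE}. The hypothesis there concerns every element of the group.

Dihedral groups show that the condition $\rho_k(G)\geq\epsilon$ does not bound the exponent. We prove that it is enough to test the exponent on a few random elements together. Let $\rho_{k,d}(G)$ be the proportion of $d$-tuples in $G$ which generate a subgroup of exponent dividing $k$, so that $\rho_{k,1}=\rho_k$. Our main result is the following.

\begin{thm}\label{main}
Let $k>1$, $d=4\lceil\log_2k\rceil+3$ and $\epsilon>0$.\\
{\upshape(1)} The exponent of a finite group $G$ with $\rho_{k,d}(G)\geq\epsilon$ is bounded in terms of $k$ and $\epsilon$.\\
{\upshape(2)} For each $r$, only finitely many $r$-generator finite groups satisfy $\rho_{k,d}(G)\geq\epsilon$.\\
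{\upshape(3)} If the $d$-tuples generating a subgroup of exponent dividing $k$ have positive Haar measure in a profinite group, then the group has finite exponent.
\end{thm}

For $\epsilon=1$, part (2) is the solution of the restricted Burnside problem, which we use. We also use results depending on the classification of finite simple groups. Our bounds come from compactness and are not explicit, and we do not know whether $d=2$ would suffice.

There are three difficulties. First, Zelmanov's theorem on Lie algebras requires every commutator in the generators to be ad-nilpotent, while our hypothesis says nothing about any particular element. We use a central element of the finite subgroup generated by a random tuple to produce sandwiches in the Lie rings of normal subgroups, and deduce ad-nilpotency from these. Secondly, this argument needs the hypothesis on a whole product of cosets, and a set of positive density need not contain a useful one. We show that finitely many of the resulting relations suffice. Thirdly, one has to pass from arbitrary groups to $p$-groups, and the $p$-part of a random element is far from being a random element of a Sylow subgroup. For this we construct words which turn $d$ random elements of a soluble group into $d-2$ independent uniform elements of a random Sylow $p$-subgroup (Proposition \ref{distribution}).

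Our second theorem shows that one element cannot replace the tuple, even for ratios close to $1$. Following \cite{ML}, let $\rho_k^*(G)$ be the proportion of elements of order exactly $k$, and let $\epsilon_k$ be the supremum of $\rho_k(G)$ over the finite non-soluble groups.

\begin{thm}\label{examples}
Let $0<\epsilon<1$.\\
{\upshape(1)} There are finite groups $G$ of arbitrarily large exponent with $\rho_8^*(G)>\epsilon$.\\
{\upshape(2)} There are infinitely many finite non-soluble monolithic groups $G$ with $\rho_{32}^*(G)>\epsilon$. In particular $\epsilon_{32}=1$, and this supremum is not attained.
\end{thm}

Part (2) answers \cite[Question 6.1(4),(5)]{ML}. Lucchini and Otmen \cite{LO} had found non-soluble groups in which almost all elements are $2$-elements; the point here is that the order is fixed.

\section{Notations and basic properties}

In this section we set up notation and state the results that we quote.

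Groups act on the right. Commutators are left-normed, $[x,y]=x^{-1}x^y$, and $[x,{}_ny]=[x,y,\dots,y]$ with $n$ copies of $y$. We write $\gamma_i(G)$ for the lower central series and $\Phi(G)$ for the Frattini subgroup. In a profinite group all subgroups are closed and generation is topological. Tuples are printed in bold and multiplied coordinatewise. A derivation from $G$ to a $G$-module $M$ is a map with $\partial(gh)=\partial(g)h+\partial(h)$; these form the group $\Der(G,M)$.

\begin{dfn}
Let $N\unlhd G$. An \emph{$N$-box} is a subset of the direct power $G^d$ of the form $\tu aN^d=a_1N\times\dots\times a_dN$. If $G$ is finite, $\rho_{k,d}(\tu aN^d)$ is the proportion of tuples in this box which generate a subgroup of exponent dividing $k$.
\end{dfn}

\begin{lem}\label{basic}
Let $N$ be a normal subgroup of a finite group $G$. Then $\rho_{k,d}(G)\leq\rho_k(G)$ and $\rho_{k,d}(G)\leq\rho_{k,d}(G/N)$, and some $N$-box satisfies $\rho_{k,d}(\tu aN^d)\geq\rho_{k,d}(G)$.
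\end{lem}

\begin{proof}
Having exponent dividing $k$ passes to subgroups and quotients, and the $N$-boxes partition $G^d$.
\end{proof}

For a finitely generated pro-$p$ group $\Gamma$, let $D_n=\prod_{ip^j\geq n}\gamma_i(\Gamma)^{p^j}$ be the Zassenhaus series. Then $\bigoplus D_n/D_{n+1}$ is a restricted Lie algebra whose $p$-operation is induced by $g\mapsto g^p$ \cite[Chapter 12]{DDMS}. Let $L_p(\Gamma)$ be the Lie subalgebra generated by $D_1/D_2$.

\begin{thm}\label{quotedLie}
{\upshape(1) \cite{HH,Z1,Z2}} The order of an $r$-generator finite group of exponent $m$ is bounded in terms of $r$ and $m$.\\
{\upshape(2) \cite[Theorem 1.1]{Z4}} A finitely generated Lie algebra over a field is nilpotent if it satisfies a polynomial identity and the generators and all iterated commutators in them are ad-nilpotent.\\
{\upshape(3) \cite[Theorem 1]{WZ}} If a finitely generated pro-$p$ group $\Gamma$ satisfies $x^q=1$ on a coset of an open subgroup, then $L_p(\Gamma)$ satisfies a polynomial identity.\\
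{\upshape(4) \cite{Lazard,DDMS}} If $\Gamma$ is a finitely generated pro-$p$ group and $L_p(\Gamma)$ is nilpotent, then $\Gamma$ is $p$-adic analytic, and so has an open normal uniform subgroup.
\end{thm}

\begin{thm}\label{quotedFinite}
{\upshape(1) \cite[Theorem A]{AG}} If $S$ is a faithful irreducible $\F_pG$-module for a finite group $G$, then $|H^1(G,S)|<|S|$.\\
{\upshape(2) \cite[Theorem 5.2]{LS}} If $\rho_k(G)\geq\epsilon$, then the orders of the nonabelian composition factors of $G$ are bounded in terms of $k$ and $\epsilon$.\\
{\upshape(3) \cite[Theorem 1.1.2(1)]{Bors}} If $k$ is odd and $\rho_k(G)\geq\epsilon$, then the multiplicity of a nonabelian simple group $T$ as a composition factor of $G$ is bounded in terms of $k$, $\epsilon$ and $T$.
\end{thm}

\section{Lower bounds}

In this section we prove Theorem \ref{examples}. Both families of examples are built from the following $2$-groups.

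\begin{lem}\label{gadget}
For every $r\geq1$ there are a finite $2$-group $Q$, a central involution $z\in Q$ and a normal subgroup $Q_0$ of index $2^r$ such that $x^4=z$ for all $x\in Q\setminus Q_0$.
\end{lem}

\begin{proof}
Let $E=\F_2^r$. For $t\in E$ and $1\leq i\leq r$, put $\beta_i(t)=1$ if the first nonzero coordinate of $t$ is the $i$th, and $\beta_i(t)=0$ otherwise. Let $N$ be the group generated by a central involution $z$ and involutions $v_{i,a}$, for $1\leq i\leq r$ and $a\in E$, subject to
$$[v_{i,a},v_{i,b}]=z^{\beta_i(a+b)},\qquad [v_{i,a},v_{j,b}]=1\quad(i\neq j).$$
Since $\beta_i(0)=0$, these commutators define an alternating form. So $z\neq1$, and $N/\langle z\rangle$ is elementary abelian with basis $\{v_{i,a}\}$.

The group $E$ acts on $N$ by $v_{i,a}^t=v_{i,a+t}$. Sending $v_{i,a}$ to the $i$th basis vector defines an $E$-invariant epimorphism $\sigma:N\to E$. Hence
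$$Q=\{nt\in N\rtimes E\mid \sigma(n)=t\}$$
is a subgroup which contains $z$ and projects onto $E$. Let $Q_0$ be the kernel of this projection.

Let $x=nt\in Q$, and let $n_{i,a}\in\F_2$ be the coordinates of $n\langle z\rangle$. As $(n^t)^2=n^2\in\langle z\rangle$, we have $x^4=(nn^t)^2=[n,n^t]=z^s$, where
$$s=\sum_i\sum_{a,b}n_{i,a}n_{i,b}\,\beta_i(a+b+t).$$
The terms with $a\neq b$ cancel in pairs. Thus $s=\sum_i\sum_an_{i,a}\beta_i(t)=\sum_it_i\beta_i(t)$, which is $1$ when $t\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{examples}]
Take $Q$ as in Lemma \ref{gadget}, with $r$ large.

(1) For odd $n$, let $M=\{v\in(\mathbb Z/n\mathbb Z)[Q]\mid vz=-v\}$ and $G=M\rtimes Q$. The exponent of $G$ is a multiple of $n$. If $x\in Q\setminus Q_0$, then $1+x+\dots+x^7=(1+z)(1+x+x^2+x^3)$ annihilates $M$, so every element of $xM$ has order $8$. Therefore $\rho_8^*(G)\geq1-2^{-r}$.

(2) Put $\overline Q=Q/\langle z\rangle$ and $n=|\overline Q|$. The regular action of $Q$ embeds it in $C_2\wr\overline Q$, with $z$ going to the element of the base group all of whose coordinates are nontrivial. The Mathieu group $\mathrm M_{10}$ has $A_6$ as a subgroup of index $2$. Let $G$ be the inverse image of $Q$ under $\mathrm M_{10}\wr\overline Q\to C_2\wr\overline Q$. It is monolithic with socle $A_6^n$.

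As in \cite[Example 3.7]{ML}, we exploit the coset $\mathrm M_{10}\setminus A_6$: half of its elements have order $4$ and the other half have order $8$. Let $x\in Q\setminus Q_0$, and let $g$ be a random inverse image of $x$ in $G$. Then $g$ permutes the coordinates in $n/4$ cycles of length $4$, and all coordinates of $g^4$ lie in $\mathrm M_{10}\setminus A_6$. Choosing one coordinate of $g^4$ from each cycle gives independent uniform elements of this coset. Hence
$$\rho_{32}^*(G)\geq(1-2^{-r})(1-2^{-n/4}),$$
which tends to $1$ with $r$. The value $1$ is not attained, because a finite group of exponent dividing $32$ is nilpotent.
\end{proof}

\section{Sandwiches and pro-$p$ groups}

In this section we treat a pro-$p$ group in which the hypothesis holds on an entire box. Here and in the next section, we fix a prime $p$, powers $q,m>1$ of $p$, and an integer
$$d\geq4\lceil\log_2q\rceil+1.$$
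A $d$-tuple $\tu b$ in a pro-$p$ group is \emph{small} if $b_i^q=1$ for all $i$ and $\langle\tu b\rangle$ has exponent dividing $m$. By Theorem \ref{quotedLie}(1), the order of $\langle\tu b\rangle$ is then at most some $B=B(d,m)$.

\begin{thm}\label{box}
Let $\Gamma$ be a finitely generated pro-$p$ group with an open normal subgroup $H$. If some $H$-box consists of small tuples, then $\Gamma$ is finite.
\end{thm}

We need a version for subspaces of the sandwich theorem of Kostrikin and Zelmanov \cite{KZ}. Chanyshev's proof \cite{Chanyshev}, which rests on a lemma of Backelin about words, adapts to this setting, and we give it in full.

A \emph{Lyndon word} is a nonempty word which is lexicographically smaller than all its proper nonempty suffixes. A Lyndon word $u$ of length at least $2$ factors as $u_1u_2$ with $u_1,u_2$ Lyndon, and then $u_2u_1>u$ \cite[Chapter 5]{Lothaire}. A \emph{border} of a word is a proper nonempty prefix which is also a suffix.

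\begin{lem}[Backelin]\label{words}
For each $r$ there is $c(r)$ such that every word of length $c(r)$ in $r$ ordered letters has a factor $uvu$, where $u$ is Lyndon and $v$ is Lyndon or empty.
\end{lem}

\begin{proof}
Otherwise the right infinite words without such factors form a nonempty compact shift-invariant set. Take a minimal nonempty closed shift-invariant subset, and let $W$ be its least element. By minimality, the prefix $W_n$ of length $n$ occurs in $W$ more than once. No shift of $W$ is smaller than $W$, so a nonempty prefix of $W$ without a border is Lyndon.

Write $W=g_nx_nW_n\cdots$, where $x_n$ is a letter and the displayed occurrence of $W_n$ is the second one. Some letter $x$ equals $x_n$ for infinitely many $n$, so $xW_l$ is a factor of $W$ for every $l$. Fix $n$ with $x_n=x$. Then $xg_nx$ is a factor of $W$, so $g_n$ is neither empty nor Lyndon. Thus $g_n$ has a border. Its shortest border $s$ has no border and is therefore Lyndon. Also $|s|<n$, since otherwise the suffix $s$ of $g_n$ would give an earlier second occurrence of $W_n$. So $g_nxW_n$ contains $sxs$, a contradiction.
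\end{proof}

Call a subspace $S$ of a Lie algebra $L$ a \emph{sandwich subspace} if $[L,S,S]=0$ and $[L,S,L,S]=0$.

\begin{lem}\label{sandwich}
If $S$ is a sum of $r$ sandwich subspaces of $L$, then $[L,{}_{c(r)}S]=0$.
\end{lem}

\begin{proof}
We first check that $[T,T']$ is a sandwich subspace if $T$ and $T'$ are. Let $a,a'\in\ad T$, $b,b'\in\ad T'$ and $y\in\ad L$. Each of the four terms of $[a,b][a',b']$ is zero, and
$$[a,b]\,y\,[a',b']=abya'b'+bayb'a'.$$
Here $abya'b'=ay(ba'b')+(a[b,y]a')b'=0$, and the other term vanishes by symmetry.

Let $S=S_1+\dots+S_r$. For a word $w=i_1\cdots i_l$, let $\Pi(w)$ be the span of the products $\ad s_1\cdots\ad s_l$ with $s_j\in S_{i_j}$. Let $\Pi^+(w)$ be the sum of the $\Pi(w')$ over the words $w'>w$ of length $l$. For a Lyndon word $u=u_1u_2$, factored as above, define the sandwich subspace $S_u=[S_{u_1},S_{u_2}]$ recursively. Since $u_2u_1>u$, induction on the length gives
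$$\Pi(u)+\Pi^+(u)=\ad S_u+\Pi^+(u).$$
Hence $\Pi(uvu)\subseteq\Pi^+(uvu)$ for $u,v$ as in Lemma \ref{words}. So $\Pi(w)\subseteq\Pi^+(w)$ for all $w$ of length $c(r)$, and downward induction on $w$ gives $\Pi(w)=0$.
\end{proof}

The next lemma is the usual linearisation argument of Higman.

\begin{lem}\label{linear}
Let $U\unlhd\Gamma$. Let $\tu y_1,\dots,\tu y_t$ be disjoint $n$-tuples of free variables, and let $\Theta$ be a word in these variables with constants from $\Gamma$. Suppose that $\Theta$ becomes trivial in the free product whenever one tuple $\tu y_i$ is set equal to $\tu 1$. Let $\nu=\nu_1+\dots+\nu_t$ with all $\nu_i\geq1$. Then substitution in $\Theta$ induces a map
$$\gamma_{\nu_1}(U)^n\times\dots\times\gamma_{\nu_t}(U)^n\longrightarrow\gamma_\nu(U)/\gamma_{\nu+1}(U)$$
which is a homomorphism in each of its $t$ arguments.
\end{lem}

\begin{proof}
The word $\Theta$ lies in the free group on $X_1\cup\dots\cup X_t$, where $X_i$ is the set of $\Gamma$-conjugates of the entries of $\tu y_i$. Let $J_i$ be generated by those commutators, of length at least $1$ in these generators and their inverses, which involve each of $X_1,\dots,X_i$. It is normal, because $\kappa^x=\kappa[\kappa,x]$. Clearly $\Theta\in J_0$. If $\Theta\in J_{i-1}$, write it as a product of the generators of $J_{i-1}$ and their inverses. Modulo $J_i$ we may delete the factors involving $X_i$. What remains is the result of setting $\tu y_i=\tu 1$ in $\Theta$, so $\Theta\in J_i$.

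Thus $\Theta\in J_t$. A generator of $J_t$ of length greater than $t$ takes values in $\gamma_{\nu+1}(U)$. A generator of length $t$ has exactly one entry from each $X_i$, so it induces a map of the required kind.
\end{proof}

\begin{proof}[Proof of Theorem \ref{box}]
Suppose that $\Gamma$ is infinite. Being finitely generated and pro-$p$, it has a just infinite quotient, and the hypothesis passes to quotients. So we may assume that every nontrivial normal subgroup of $\Gamma$ is open.

Choose $\tu a$ in the given box with $K=\langle\tu a\rangle$ of largest order, and shrink $H$ so that $K\cap H=1$. For $\tu b\in\tu aH^d$, the group $\langle\tu b\rangle$ maps onto $KH/H\cong K$ and is no larger than $K$. Hence
\begin{equation}\label{stable}
a_i\mapsto b_i\text{ defines an isomorphism }K\to\langle\tu b\rangle\text{ for every }\tu b\in\tu aH^d.
\end{equation}
As $H\neq1$, this forces $K\neq1$. Let $\mathcal U$ be the set of normal subgroups of $\Gamma$ contained in $H$. For $U\in\mathcal U$, put
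$$\Lambda(U)=\bigoplus_{i\geq1}\gamma_i(U)/\gamma_{i+1}(U),\qquad L(U)=\Lambda(U)/p\Lambda(U).$$
The group $\Gamma$ acts on both Lie rings, and the component of degree $1$ of $L(U)$ is $M_U=U/\Phi(U)$.

\medskip
\noindent\emph{Step 1. The number $e=q|K|$ annihilates $U/U'$ for every $U\in\mathcal U$.}

Let $u\in U/U'$. By \eqref{stable}, there is a derivation $\partial:K\to U/U'$ with $\partial(a_1)=u$ and $\partial(a_2)=0$. Since $|K|\partial$ is inner, some $v\in U/U'$ satisfies $|K|u=v(a_1-1)$ and $va_2=v$. Every element of $a_2U$ has order dividing $q$, so $qv=v(1+a_2+\dots+a_2^{q-1})=0$. Therefore $eu=0$.

\medskip
For the next step we need some terms. A \emph{frame} is a word $w$ in any number $n$ of variables, together with an $H$-box $\mathcal B\subseteq\Gamma^n$ on which $w$ is not identically $1$. It is \emph{commutative} if $w(\tu b)$ and $w(\tu b')$ commute whenever $\tu b,\tu b'\in\mathcal B$ differ in at most four coordinates. An index $j$ is an \emph{anchor of level $l$} if, for all $\tu b\in\mathcal B$ and $U\in\mathcal U$,
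$$b_j^q=1,\qquad[w(\tu b),b_j]=1,\qquad M_U(w(\tu b)-1)\subseteq M_U(b_j-1)^l.$$

\medskip
\noindent\emph{Step 2. Some frame is commutative or has an anchor of level $q$.}

Choose $w$ such that $w(\tu a)$ is a nontrivial central element of $K$, and take $\mathcal B=\tu aH^d$. By \eqref{stable}, $z=w(\tu b)$ commutes with each $b_j$, for every $\tu b\in\mathcal B$. Replacing $b_j$ by $b_ju$ with $u\in U$ replaces $z$ by $zv$ for some $v\in U$. Read in $M_U$, the relation $zv\cdot b_ju=b_ju\cdot zv$ says that $u(z-1)=v(b_j-1)$. So this frame has $d$ anchors of level $1$.

Now let $(w,\mathcal B)$ be any frame which is not commutative, and let $I$ be a set of at most four coordinates witnessing this. Let $\tu x'$ be obtained from the tuple of variables $\tu x$ by replacing $x_i$ with a new variable for each $i\in I$. Let the new variable range over the same coset as $x_i$. Then $[w(\tu x),w(\tu x')]$ defines a new frame.

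Suppose that $j\notin I$ is an anchor of level $l$ of the old frame. Let $z,z'$ be values of $w(\tu x),w(\tu x')$ at a point of the new box, and let $b$ be the value of $x_j$ there. Both $z$ and $z'$ commute with $b$, and
$$M_U(z-1)(z'-1)\subseteq M_U(b-1)^l(z'-1)=M_U(z'-1)(b-1)^l\subseteq M_U(b-1)^{2l}.$$
The same holds with $z$ and $z'$ interchanged. Since
$$[z,z']-1=z^{-1}z'^{-1}\big((z-1)(z'-1)-(z'-1)(z-1)\big),$$
the index $j$ is an anchor of level $2l$ of the new frame. So we can double the level at the cost of at most four anchors. As $d>4\lceil\log_2q\rceil$, the claim follows by repeating this.

\medskip
\noindent\emph{Step 3. There is $z\in\Gamma$, $z\neq1$, such that $M_U(z-1)$ is a sandwich subspace of $L(U)$ for every $U\in\mathcal U$.}

Let $z=w(\tu b)\neq1$ be a value of the frame from Step 2. If $j$ is an anchor of level $q$, then $M_U(z-1)=0$, since $(b_j-1)^q=b_j^q-1=0$ in characteristic $p$. So assume that the frame is commutative.

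Let $t=3$ or $4$, and let $\tu y_1,\dots,\tu y_t$ be $n$-tuples of variables. For an $n$-tuple $\tu g$, define
$$\Delta_0(\tu g)=w(b_1^{g_1},\dots,b_n^{g_n}),\qquad\Delta_i(\tu g)=\Delta_{i-1}(\tu g)^{-1}\Delta_{i-1}(\tu y_i\tu g),$$
and put
$$\Theta=[\Delta_{t-1}(\tu 1),\,z^{-1}\Delta_0(\tu y_t)].$$
Lemma \ref{linear} applies to $\Theta$. Substitute for each $\tu y_i$ a tuple from $U^n$ with at most one nontrivial entry. Then all occurrences of $w$ in $\Theta$ are evaluated at points of $\mathcal B$ which agree with $\tu b$ outside one set of at most four coordinates. These values commute, so $\Theta=1$. Tuples of this shape generate each $\gamma_{\nu_i}(U)^n$, so the map of Lemma \ref{linear} is identically zero.

Now substitute constant tuples $\tu y_i=(u_i,\dots,u_i)$. By induction, $\Delta_i(g,\dots,g)=[z,u_1,\dots,u_i]^g$, so
$$\Theta=\big[[z,u_1,\dots,u_{t-1}],[z,u_t]\big].$$
The images of the elements $[z,u]$, $u\in U$, make up $S=M_U(z-1)$. Taking $\nu_1=\nu_t=1$ and the other $\nu_i$ arbitrary, we get $[S,L(U),S]=0$ from $t=3$ and $[S,L(U),L(U),S]=0$ from $t=4$. These are the required conditions.

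\medskip
Let $N$ be the normal closure of $z$ in $\Gamma$. It is open. Put $U_0=H\cap N$ and $U_{l+1}=[U_l,N]$. Then $U_l\in\mathcal U$ and $\gamma_{l+1}(U_0)\leq U_l$.

\medskip
\noindent\emph{Step 4. There is $c\geq1$ such that $\gamma_{c^l+1}(U_l)\leq\gamma_{(c+1)^l+1}(U_0)$ for all $l$.}

As $N/\Phi(N)$ is finite, $N$ is generated by finitely many conjugates $z_1,\dots,z_r$ of $z$. For $U\in\mathcal U$, the image of $[U,N]$ in $M_U$ is $\sum_iM_U(z_i-1)$. By Step 3 and conjugation, this is a sum of $r$ sandwich subspaces. By Lemma \ref{sandwich}, bracketing $c(r)$ times with elements of $[U,N]U'/U'$ sends $\Lambda(U)$ into $p\Lambda(U)$. By Step 1 we have $e\Lambda(U)=0$. So, with $c=c(r)\log_pe$,
$$[\gamma_i(U),{}_c[U,N]]\leq\gamma_{i+c+1}(U)\quad\text{for all }i\geq1.$$
It follows that $\gamma_{cs+1}([U,N])\leq\gamma_{(c+1)s+1}(U)$ for all $s\geq0$. The constant $c$ does not depend on $U$, so we can apply this to $U_{l-1},\dots,U_0$ in turn.

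\medskip
\noindent\emph{Step 5. The contradiction.}

Let $x\in L_p(\Gamma)$ be homogeneous of degree $\nu$, represented by $g\in D_\nu$. For $j\geq1$, put $l=2^j-1$ and $n_j=|\Gamma:U_0|e^j$, a power of $p$. By Step 1, $g^{n_j}$ lies in the $j$th derived subgroup of $U_0$, and hence in $\gamma_{l+1}(U_0)\leq U_l$. So for every $v\in\Gamma$, Step 4 gives
$$[v,{}_{c^l+1}\,g^{n_j}]\in\gamma_{c^l+1}(U_l)\leq D_{(c+1)^l+1}.$$
This commutator represents $(vD_2)(\ad x)^{n_j(c^l+1)}$, which has degree $1+\nu n_j(c^l+1)$. For large $j$ this degree is at most $(c+1)^l$, because $n_j$ is exponential in $j$ while $(1+1/c)^l$ is doubly exponential. Hence some $(\ad x)^{p^s}$ annihilates $D_1/D_2$. This operator is a derivation, so it annihilates $L_p(\Gamma)$.

The identity $x^q=1$ holds on $a_1H$. By Theorem \ref{quotedLie}(2)--(4), $\Gamma$ has an open normal uniform subgroup $V$, which is infinite. For large $s$ we have $V^{p^s}\in\mathcal U$, and $V^{p^s}/V^{p^{2s}}$ is abelian of exponent $p^s$. This contradicts Step 1.
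\end{proof}

\section{Upper bounds and prime powers}

In this section we pass from a box of small tuples to a positive proportion of them, keeping $p,q,m,d$ as before. We begin with proportions close to $1$.

\begin{prop}\label{dense}
There are $\eta\in(0,1)$ and $e_0\geq1$, depending only on $q,m,d$, with the following property. If $N$ is a normal subgroup of a finite $p$-group $P$, and the proportion of small tuples in some $N$-box exceeds $1-\eta$, then the exponent of $N$ divides $e_0$.
\end{prop}

\begin{proof}
Let $F$ be the free pro-$p$ group on $x_1,\dots,x_d,y$, and let $R$ be the normal closure of $y$. For a set $\Sigma$ of $d$-tuples from $R$, let $J_\Sigma$ be the least normal subgroup of $F$ modulo which $\tu x\tu r$ is small for all $\tu r\in\Sigma$. Let $J$ be this subgroup when $\Sigma$ consists of all such tuples.

The group $F/RJ$ is generated by a small tuple, so it is finite. By Theorem \ref{box}, $F/J$ is finite. Thus $J$ is finitely generated and $J/\Phi(J)$ is finite. Since $J$ is generated by the $J_\Sigma$ with $\Sigma$ finite, we have $J=J_\Sigma$ for some finite $\Sigma$, and we may assume $|\Sigma|>1$. Put $\eta=1/|\Sigma|$ and $e_0=|F:J|$.

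Fix $h\in N$. For $\tu r\in\Sigma$, the assignment $\tu x\mapsto\tu x\tu r$, $y\mapsto y$ is invertible modulo $\Phi(F)$, so it defines an automorphism of $F$. Hence $\tu b\mapsto\tu b\,\tu r(\tu b,h)$ is a permutation of $P^d$, and it preserves every $N$-box. By the choice of $\eta$, some $\tu b$ in the given box is sent to a small tuple by all $|\Sigma|$ of these permutations. Then $\langle\tu b,h\rangle$ is a quotient of $F/J$, so $h^{e_0}=1$.
\end{proof}

\begin{thm}\label{pgroups}
Let $N$ be a normal subgroup of a finite $p$-group. If the proportion of small tuples in some $N$-box is at least $\epsilon>0$, then the exponent of $N$ is bounded in terms of $q,m,d$ and $\epsilon$.
\end{thm}

\begin{proof}
Let $\mathcal C$ be the class of $(d+1)$-generator finite $p$-groups in which the proportion of small tuples is at least $\epsilon B^{-d}$. We claim that $\mathcal C$ is finite.

The class is closed under quotients. If it were infinite, K\"onig's lemma, applied to the quotients by the terms of the Frattini series, would give an infinite finitely generated pro-$p$ group $\Gamma$ all of whose finite quotients lie in $\mathcal C$. The set $Y$ of small tuples in $\Gamma$ is closed and has Haar measure $\mu(Y)\geq\epsilon B^{-d}$. As the open normal subgroup $H$ shrinks, the measure of the union of the $H$-boxes meeting $Y$ tends to $\mu(Y)$. So for some $H$, the set $Y$ fills more than $1-\eta$ of an $H$-box. By Proposition \ref{dense}, applied to the finite quotients of $\Gamma$, the exponent of $H$ divides $e_0$. Then $\Gamma$ is finite by Theorem \ref{quotedLie}(1). This proves the claim.

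Now let $\tu aN^d$ be the given box and let $h\in N$. For $\tu b\in\tu aN^d$, put $Q_{\tu b}=\langle\tu b,h\rangle$, and let $N_{\tu b}\leq N$ be the normal closure of $h$ in $Q_{\tu b}$. Since $N_{\tu b}\leq\langle h\rangle\Phi(Q_{\tu b})$, every $\tu b'\in\tu bN_{\tu b}^d$ has $Q_{\tu b'}=Q_{\tu b}$ and $N_{\tu b'}=N_{\tu b}$. So the sets $\tu bN_{\tu b}^d$ partition $\tu aN^d$. In one of them the proportion of small tuples is at least $\epsilon$, and we may take its representative $\tu b$ to be small. Then $|Q_{\tu b}:N_{\tu b}|\leq B$, so $Q_{\tu b}\in\mathcal C$. This bounds the order of $h$.
\end{proof}

\begin{rmk}
Note that $d$ need not grow with $m$. It follows that a pro-$p$ group has finite exponent if, for every $d$, almost all $d$-tuples generate finite subgroups. Indeed, choose $q$ so that the solutions of $x^q=1$ have positive measure, then $d$, and then $m$ so that the small tuples have positive measure. Now apply Theorem \ref{pgroups} to the finite quotients. With \cite{Wilson,Z3}, this recovers the main theorem of \cite{FE}. The hypothesis of Theorem \ref{box} is what the Baire category theorem provides in that problem, and we claim no priority for that special case.
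\end{rmk}

\section{The general case}

So far we have dealt only with $p$-groups. In this section we transfer the hypothesis of Theorem \ref{main} to the Sylow subgroups of a soluble normal subgroup, at the cost of two variables. We then bound the number of non-soluble layers.

\begin{lem}\label{sylowwords}
Let $F$ be an abstract free group of rank $d\geq3$, let $K$ be a finite quotient of $F$, and let $p$ be a prime. There are $w_1,\dots,w_{d-2}\in F$ such that\\
{\upshape(1)} their images in $K$ generate a $p$-group;\\
{\upshape(2)} for every finite $\F_pK$-module $M$, the map $\Der(F,M)\to M^{d-2}$ given by $\partial\mapsto(\partial(w_1),\dots,\partial(w_{d-2}))$ is onto.
\end{lem}

\begin{proof}
The functor $\Der(F,M)\cong M^d$ is exact, so in (2) it is enough to consider irreducible modules. Write $K=F/R$, and let $X=F/R'R^p$, a finite group. Every derivation from $F$ to an $\F_pK$-module factors through $X$. Fix a Sylow $p$-subgroup $Q$ of $X$ and a chief series $X=X_0>X_1>\dots>X_t=1$.

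Let $S$ be an irreducible $\F_pK$-module, of dimension $n$ over the field $E=\End_K(S)$. Let $Z_S(i)$ be the $E$-space of derivations $X\to S$ which vanish on $X_i$. Thus $\dim Z_S(t)=dn$. Let $C$ be the kernel of the action of $X$ on $S$, and let $i_0$ be least with $X_{i_0}\leq C$. The restriction of any derivation to $C$ is an $X$-equivariant homomorphism.

We claim that $\dim Z_S(i_0)\leq2n$. This is clear if $i_0=0$. Otherwise $[C,X_{i_0-1}]\leq C\cap X_{i_0-1}=X_{i_0}$. So each $\partial\in Z_S(i_0)$ maps $C$ into the fixed space of $X_{i_0-1}$ on $S$, which is zero. Thus $\partial$ factors through $X/C$, and the claim follows from Theorem \ref{quotedFinite}(1).

For $i\geq i_0$, restriction embeds $Z_S(i+1)/Z_S(i)$ in $\Hom_X(X_i/X_{i+1},S)$. This space has dimension $1$ if $X_i/X_{i+1}\cong S$, and is zero otherwise. Call $i$ an \emph{$S$-step} if $i\geq i_0$ and $Z_S(i+1)\neq Z_S(i)$, and in that case choose $\partial_i\in Z_S(i+1)\setminus Z_S(i)$. There are at least $(d-2)n$ such steps. Each $i$ is an $S$-step for at most one $S$, up to isomorphism. So we can assign to every $S$-step $i$ a vector $\tu s_i\in S^{d-2}$ in such a way that, for each $S$, these vectors span $S^{d-2}$ over $E$.

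We now find $u_1,\dots,u_{d-2}\in Q$ with $(\partial_i(u_j))_j=\tu s_i$ for every step $i$. Start with $u_j=1$ and treat the steps in increasing order. At an $S$-step $i$, the homomorphism $\partial_i:X_i\to S$ is onto, and it remains onto on the Sylow subgroup $Q\cap X_i$. For $v\in Q\cap X_i$ we have $\partial_i(u_jv)=\partial_i(u_j)+\partial_i(v)$, while $\partial_{i'}(u_jv)=\partial_{i'}(u_j)$ at every earlier step $i'$. So we can arrange the value at step $i$ without disturbing the earlier ones. Finally, let $w_j\in F$ be an inverse image of $u_j$.
\end{proof}

\begin{prop}\label{distribution}
Let $F$, $K$ and $\tu w=(w_1,\dots,w_{d-2})$ be as in Lemma \ref{sylowwords}. Let $G$ be a finite group such that every homomorphism $F\to G$ factors through $K$. Let $N$ be a soluble normal subgroup of $G$, let $\tu a\in G^d$, and let $P$ be a Sylow $p$-subgroup of $G$ containing the entries of $\tu w(\tu a)$. Choose
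$$\tu x\in\tu aN^d,\qquad\tu u\in\tu w(\tu a)(P\cap N)^{d-2},\qquad g\in N$$
uniformly and independently. Then $\tu w(\tu x)$ and $\tu u^g$ have the same distribution.
\end{prop}

\begin{proof}
Both distributions are invariant under conjugation by $N$, and both are supported on tuples which generate $p$-groups. We use induction on $|N|$, the case $N=1$ being trivial. Let $M\leq N$ be a minimal normal subgroup of $G$. The hypotheses pass to $G/M$, so the two distributions agree modulo $M$.

Suppose that $M$ is a $p'$-group. If two tuples generate $p$-groups and are congruent modulo $M$, then these $p$-groups are Sylow subgroups of their common product with $M$. So they are conjugate by an element of $M$, and this element takes one tuple to the other. Hence both distributions are determined by their images modulo $M$.

Otherwise $M$ is an elementary abelian $p$-group, and it is enough to show that both distributions are uniform on each $M$-box. For $\tu u^g$ this holds because $M\leq P\cap N$. For the other, fix $\tu x$ and use it to make $M$ into a $K$-module. For $\tu m\in M^d$ we have $w_j(\tu x\tu m)=w_j(\tu x)\partial(w_j)$, where $\partial$ is the derivation sending the free generators to the entries of $\tu m$. By Lemma \ref{sylowwords}(2), $\tu w(\tu x\tu m)$ is uniform on $\tu w(\tu x)M^{d-2}$ when $\tu m$ is uniform.
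\end{proof}

\begin{crl}\label{soluble}
Let $k,d,\epsilon$ be as in Theorem \ref{main}. If $\rho_{k,d}(G)\geq\epsilon$, then the exponent of a soluble normal subgroup $N$ of $G$ is bounded in terms of $k$ and $\epsilon$.
\end{crl}

\begin{proof}
Choose an $N$-box with $\rho_{k,d}(\tu aN^d)\geq\epsilon$. Let $p$ be a prime and let $q$ be the $p$-part of $k$. Apply Proposition \ref{distribution}, taking for $K$ the quotient of $F$ by the intersection of the kernels of all homomorphisms $F\to G$. If $\langle\tu x\rangle$ has exponent dividing $k$, then its $p$-subgroup $\langle\tu w(\tu x)\rangle$ has exponent dividing $q$. Therefore
$$\rho_{q,d-2}\big(\tu w(\tu a)(P\cap N)^{d-2}\big)\geq\epsilon.$$
If $p\nmid k$, this gives $|P\cap N|\leq1/\epsilon$; in particular, the prime divisors of $|N|$ are bounded. If $p\mid k$, then $d-2\geq4\lceil\log_2q\rceil+1$, and Theorem \ref{pgroups} with $m=q$ bounds the exponent of $P\cap N$. As $P\cap N$ is a Sylow $p$-subgroup of $N$, the result follows.
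\end{proof}

For a finite group $G$, consider the series
\begin{equation}\label{series}
1=S_0\leq R_0<S_1\leq R_1<\dots<S_\lambda\leq R_\lambda=G,
\end{equation}
where $R_i/S_i$ is the soluble radical of $G/S_i$ and $S_{i+1}/R_i$ is the socle of $G/R_i$. The number $\lambda$ is the non-soluble length of $G$, which was bounded under various probabilistic identities in \cite{BS}. We use the computation of powers along a cycle of simple factors, as in \cite{HH} and \cite[Lemma 4.3]{ML}.

\begin{lem}\label{length}
If $\rho_k(G)\geq\epsilon$, then $\lambda$ is bounded in terms of $k$ and $\epsilon$.
\end{lem}

\begin{proof}
If $T$ is a nonabelian simple group, then every coset $\alpha T$ in $\Aut(T)$ contains an element of even order. Otherwise, for some odd $l$, the groups $T^n\langle(\alpha,\dots,\alpha)\rangle\leq\Aut(T)^n$ would satisfy $\rho_l\geq1/|\Out(T)|$ for all $n$, contrary to Theorem \ref{quotedFinite}(3).

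By Theorem \ref{quotedFinite}(2), the nonabelian composition factors of $G$ have order at most some $b=b(k,\epsilon)$. Let $x\in G$ be random, and let $2^{v_i}$ be the $2$-part of the order of $xR_i$. Thus $v_0\geq v_1\geq\dots\geq v_\lambda=0$. The coset $xS_{i+1}$ determines $v_{i+1},\dots,v_\lambda$. We claim that, conditionally on this coset, $v_i>v_{i+1}$ with probability at least $1/b$.

We may work modulo $R_i$, so that $S_{i+1}$ is a direct product of nonabelian simple groups with trivial centraliser. Outer automorphism groups of simple groups are soluble, so the kernel of the action of $G$ on the set of simple factors lies in $R_{i+1}$. Hence $x$ has a cycle on this set whose length $l$ is divisible by $2^{v_{i+1}}$. Let $T$ be a factor in this cycle. For $t\in T$, the elements $(tx)^l$ and $tx^l$ induce the same automorphism of $T$. So for at least one $t\in T$ the element $(tx)^l$ has even order, and then $2l$ divides the order of $tx$. This proves the claim.

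If $x^k=1$, then $v_0\leq\log_2k$. So $\rho_k(G)$ is at most the probability of at most $\log_2k$ successes in $\lambda$ independent trials, each with success probability $1/b$. This tends to $0$ as $\lambda\to\infty$.
\end{proof}

We can now complete the proof of the main theorem.

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $\rho_{k,d}(G)\geq\epsilon$. Then $\rho_k(G)\geq\epsilon$, so the series \eqref{series} has bounded length by Lemma \ref{length}. The factors $S_{i+1}/R_i$ have bounded exponent by Theorem \ref{quotedFinite}(2). The factors $R_i/S_i$ have bounded exponent by Corollary \ref{soluble}, which applies to $G/S_i$ by Lemma \ref{basic}. This proves (1). Part (2) follows from (1) and Theorem \ref{quotedLie}(1). In (3), the measure of the given set is a lower bound for $\rho_{k,d}$ of every finite continuous quotient. By (1), these quotients have a common finite exponent.
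\end{proof}

\section{Open questions}

We end with some questions that our methods do not settle.

\begin{qst}
(1) Does Theorem \ref{main} hold with $d=2$, or at least with $d$ independent of $k$?\\
(2) For fixed $k$, is the exponent in Theorem \ref{main}(1) bounded by a polynomial in $1/\epsilon$?\\
(3) If $\rho_k(G)\geq\epsilon$, must $G$ have a normal series of bounded length in which every factor is abelian or of bounded exponent? Theorem \ref{examples}(1) shows that the abelian factors are needed even for $\epsilon$ close to $1$.\\
(4) For which $k$ is $\epsilon_k=1$? In particular, is $\epsilon_{16}<1$?
\end{qst}

\begin{thebibliography}{99}

\bibitem{AG} M. Aschbacher and R. Guralnick, Some applications of the first cohomology group, \emph{J. Algebra} 90 (1984), 446--460.

\bibitem{Bors} A. Bors, Fibers of word maps and the multiplicities of nonabelian composition factors, \emph{Internat. J. Algebra Comput.} 27 (2017), 1121--1148.

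\bibitem{BS} A. Bors and A. Shalev, Words, permutations, and the nonsolvable length of a finite group, arXiv:1904.02370.

\bibitem{Chanyshev} A. D. Chanyshev, Regular words and the sandwich-algebra theorem, \emph{Vestnik Moskov. Univ. Ser. 1 Mat. Mekh.} 1990, no. 5, 84--85.

\bibitem{DDMS} J. D. Dixon, M. P. F. du Sautoy, A. Mann and D. Segal, \emph{Analytic pro-$p$ groups}, 2nd ed., Cambridge University Press, 1999.

\bibitem{FE} \emph{Finite exponent for periodic profinite groups}, preprint (2026), arXiv:2612.17142.

\bibitem{HH} P. Hall and G. Higman, On the $p$-length of $p$-soluble groups and reduction theorems for Burnside's problem, \emph{Proc. London Math. Soc.} (3) 6 (1956), 1--42.

\bibitem{notebook} E. I. Khukhro and V. D. Mazurov (eds.), \emph{Unsolved problems in group theory. The Kourovka Notebook}, arXiv:1401.0300.

\bibitem{KZ} A. I. Kostrikin and E. I. Zelmanov, A theorem on sandwich algebras, \emph{Trudy Mat. Inst. Steklov.} 183 (1990), 106--111.

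\bibitem{LS} M. Larsen and A. Shalev, Words, Hausdorff dimension and randomly free groups, \emph{Math. Ann.} 371 (2018), 1409--1427.

\bibitem{Lazard} M. Lazard, Groupes analytiques $p$-adiques, \emph{Publ. Math. Inst. Hautes \'Etudes Sci.} 26 (1965).

\bibitem{Lothaire} M. Lothaire, \emph{Combinatorics on words}, Addison-Wesley, 1983.

\bibitem{LO} A. Lucchini and N. Otmen, $p$-elements in profinite groups, preprint (2024).

\bibitem{Mann} A. Mann, Finite groups containing many involutions, \emph{Proc. Amer. Math. Soc.} 122 (1994), 383--385.

\bibitem{MM} A. Mann and C. Mart\'inez, The exponent of finite groups, \emph{Arch. Math.} 67 (1996), 8--10.

\bibitem{ML} R. McCulloch and Lee Tae Young, Finite groups with many elements of the same order, arXiv:2602.19340.

\bibitem{Wilson} J. S. Wilson, On the structure of compact torsion groups, \emph{Monatsh. Math.} 96 (1983), 57--66.

\bibitem{WZ} J. S. Wilson and E. I. Zelmanov, Identities for Lie algebras of pro-$p$ groups, \emph{J. Pure Appl. Algebra} 81 (1992), 103--109.

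\bibitem{Z1} E. I. Zelmanov, Solution of the restricted Burnside problem for groups of odd exponent, \emph{Math. USSR-Izv.} 36 (1991), 41--60.

\bibitem{Z2} E. I. Zelmanov, A solution of the restricted Burnside problem for $2$-groups, \emph{Math. USSR-Sb.} 72 (1992), 543--565.

\bibitem{Z3} E. I. Zelmanov, On periodic compact groups, \emph{Israel J. Math.} 77 (1992), 83--95.

\bibitem{Z4} E. Zelmanov, Lie algebras and torsion groups with identity, \emph{J. Comb. Algebra} 1 (2017), 289--340.

\end{thebibliography}

\end{document}
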